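\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\tr}{\mathrm T}
\newcommand{\bfi}{\mathbf i}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Second order expansions via Green's identity]
{Second order expansions for self-adjoint extensions via Green's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

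\begin{abstract}
We give a short proof of the second order expansions of Latushkin and
Sukhtaiev for the resolvents, finite dimensional reductions, and eigenvalues
of self-adjoint extensions determined by a moving Lagrangian plane. Green's
identity is applied with two test vectors. The first turns the perturbed
resolvent into a geometric series. The second gives an exact formula for the
reduced operator, in which the perturbed spectral projection is needed only
to first order. The formulas for Robin-type extensions follow from the same
identity.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the response of a self-adjoint operator to a
small change of its boundary conditions. In the language of boundary
triplets, a boundary condition is a Lagrangian plane, and one seeks the Taylor
coefficients of resolvents and eigenvalues in terms of the orthogonal
projection $Q_t$ onto that plane. Y.~Latushkin and S.~Sukhtaiev found them up
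to the second order in the three main theorems of \cite{LS}, Theorems 2.5, 2.9
and 2.10 (we use the numbering of the arXiv version). Our aim is a simpler
proof of all three under the same hypotheses.

The argument of \cite{LS} is the only one we know in this generality. It
starts from a Krein-type formula and obtains the resolvent expansion by
successively improving a priori bounds, with a Cauchy sequence argument to
pass to the graph norm. It then computes the eight terms of the second
derivative of the Riesz projection and expands Kato's transformation function.
Finally, it splits the conjugated resolvent into four blocks, each of which is
expanded and integrated over a contour.

We replace these steps by two observations. First, the adjoint of the trace of
the resolvent maps boundedly into the domain of the maximal operator. The
equation for the perturbed resolvent can therefore be solved outright by a
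geometric series, see \eqref{series}. Second, Green's identity tested on an
unperturbed eigenvector gives an exact formula \eqref{exact} for the reduced
operator. This formula already contains the small factor $Q_t-Q_{t_0}$. Hence
the Riesz projection is needed only to first order, and the normalization in
the transformation function does not contribute at all.

Several ingredients come from earlier work. Identity \eqref{key} is a weak
form of the resolvent difference formula in \cite{LS1}, where Y.~Latushkin and
S.~Sukhtaiev develop the first order theory for more general traces.
Lemma~\ref{lem} is a version of the standard formula for the adjoint of the
$\gamma$-field, cf.\ \cite[Chapter 2]{BHS}, \cite[Chapter 14]{Schm}; the
mapping property it gives is anticipated in \cite[Remark 2.4]{LS}. Formula
\eqref{exact} is modeled on the effective Hamiltonians of C.~Bloch \cite{Bl}
and J.~des Cloizeaux \cite{dC} for additive perturbations. The rotation used
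to split a multiple eigenvalue is the usual Schrieffer--Wolff device, see
\cite{BDL}. Among related results, we mention the analytic dependence on
vertex conditions for quantum graphs, due to G.~Berkolaiko and P.~Kuchment
\cite{BK}, and the first order formulas of M.~Curran and S.~Sukhtaiev
\cite{CS} for canonically symplectic operators. No result of these works is
assumed below. We use only the bounded inverse theorem, the spectral theorem,
and Weyl's inequality for Hermitian matrices.

Let $\cA_t$ be the self-adjoint extension corresponding to $Q_t$.
Theorem~\ref{thmR} expands its resolvent. It is slightly stronger than
\cite[Theorem 2.5]{LS}, since the second order remainder is controlled in the
graph norm. Theorems~\ref{thmW} and~\ref{thmE} treat the reduced operator and
the eigenvalues, and give \cite[Theorems 2.9 and 2.10]{LS}. As a by-product,
Corollary~\ref{corZ} and Example~\ref{exR} cover planes given by equations and
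Robin-type extensions. Two small corrections to the formulas of \cite{LS},
both involving complex conjugation, are noted where they occur.

\section{Resolvent and eigenvalue expansions}

Let $A$ be a closed, densely defined, symmetric operator in a complex Hilbert
space $\cH$, with equal, possibly infinite, deficiency indices. We write
$\cH_+$ for the Hilbert space $\dom(A^*)$ with the graph norm. Scalar products
are linear in the first argument, and adjoints are never taken with respect to
the scalar product of $\cH_+$.

\begin{hypothesis}\label{h1}
There are a Hilbert space $\fH$ and a bounded surjection
$\tr=[\Gamma_0,\Gamma_1]^\top$ from $\cH_+$ onto $\fH^2=\fH\times\fH$ such
that
\begin{equation}\label{green}
\langle A^*u,v\rangle-\langle u,A^*v\rangle=\omega(\tr u,\tr v),
\qquad u,v\in\cH_+,
\end{equation}
where $\omega(f,g):=\langle Jf,g\rangle$ and
$J:=\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$.
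\end{hypothesis}

A subspace $\mathcal F\subset\fH^2$ is \emph{Lagrangian} if it equals its
$\omega$-annihilator, that is, if $J\mathcal F=\mathcal F^\perp$. We fix
$t_0\in[0,1]$, put $s:=t-t_0$, and omit the subscript $t_0$ throughout. Thus
$Q=Q_{t_0}$, $\cA=\cA_{t_0}$, and so on.

\begin{hypothesis}\label{h2}
For each $t\in[0,1]$, $Q_t$ is the orthogonal projection onto a Lagrangian
subspace of $\fH^2$, and $\cA_t$ is a self-adjoint extension of $A$ with
$\tr(\dom\cA_t)=\ran Q_t$. Moreover,
\[
Q_t=Q+s\dot Q+\tfrac12s^2\ddot Q+o(s^2)
\quad\text{in $\cB(\fH^2)$ as $s\to0$.}
\]
\end{hypothesis}

Both hypotheses are in force from now on. The Lagrangian property reads
$JQ_t=(I-Q_t)J$. Hence the operator
\[
B_t:=J(Q_t-Q)=-(Q_t-Q)J
\]
is self-adjoint, and so are the coefficients in its expansion
\begin{equation}\label{B}
B_t=s\dot B+\tfrac12s^2\ddot B+o(s^2),\qquad
\dot B=J\dot Q=-\dot QJ,\quad \ddot B=J\ddot Q=-\ddot QJ.
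\end{equation}
If $u\in\dom\cA_t$ and $v\in\dom\cA$, then $\tr u=Q_t\tr u$ and
$\omega(Q\tr u,\tr v)=0$. So \eqref{green} becomes
\begin{equation}\label{key}
\langle\cA_tu,v\rangle-\langle u,\cA v\rangle
=\langle B_t\tr u,\tr v\rangle,\qquad u\in\dom\cA_t,\ v\in\dom\cA.
\end{equation}

For $\zeta\notin\spec(\cA_t)$ let $R_t(\zeta):=(\cA_t-\zeta)^{-1}$. Since
$A^*R_t(\zeta)=I+\zeta R_t(\zeta)$, this is a continuous function of $\zeta$
with values in $\cB(\cH,\cH_+)$. We may therefore define
\[
G_t(\zeta):=(\tr R_t(\bar\zeta))^*\in\cB(\fH^2,\cH).
\]

\begin{lemma}\label{lem}
For each $t$, $G_t(\zeta)$ is a continuous function of
$\zeta\notin\spec(\cA_t)$ with values in $\cB(\fH^2,\cH_+)$.
\end{lemma}

\begin{proof}
Taking $v=R_t(\bar\zeta)f$ in \eqref{green}, with $f\in\cH$ arbitrary, gives
\[
R_t(\zeta)(A^*-\zeta)u-u=G_t(\zeta)J\tr u,\qquad u\in\cH_+.
\]
The bounded surjection $J\tr$ has a bounded right inverse $E:\fH^2\to\cH_+$,
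obtained by inverting it on the orthogonal complement of its kernel. Thus
\begin{equation}\label{G}
G_t(\zeta)=R_t(\zeta)(A^*-\zeta)E-E,
\end{equation}
and the right-hand side has the asserted properties.
\end{proof}

We can now expand the resolvent. To recover \cite[Theorem 2.5]{LS}, take $K$
below to be a closed disc centered at $\zeta_0\notin\spec(\cA)$.

\begin{theorem}\label{thmR}
Let $K\subset\mathbb C\setminus\spec(\cA)$ be compact. There is
$\varepsilon>0$ such that the following holds for $|s|\le\varepsilon$ and
$\zeta\in K$.
\begin{enumerate}
\item One has $\zeta\notin\spec(\cA_t)$ and, with uniform convergence in
$\cB(\cH,\cH_+)$,
\begin{equation}\label{series}
R_t(\zeta)=\sum_{n=0}^\infty\big(-G(\zeta)B_t\tr\big)^nR(\zeta).
\end{equation}
\item The operator $(\tr R_t(\bar\zeta))^*(Q_t-Q)JQ\tr R(\zeta)$ belongs to
$\cB(\cH,\cH_+)$.
\item The operators
\begin{align}
\dot R(\zeta)&=(\tr R(\bar\zeta))^*\dot QJ\tr R(\zeta),\label{R1}\\
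\ddot R(\zeta)&=(\tr R(\bar\zeta))^*\ddot QJ\tr R(\zeta)
+2(\tr\dot R(\bar\zeta))^*\dot QJ\tr R(\zeta)\label{R2}
\end{align}
belong to $\cB(\cH,\cH_+)$, and in this space, uniformly for $\zeta\in K$,
\begin{equation}\label{Rexp}
R_t(\zeta)=R(\zeta)+s\dot R(\zeta)+\tfrac12s^2\ddot R(\zeta)+o(s^2).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Taking $v=R(\bar\zeta)f$ in \eqref{key} gives
\begin{equation}\label{dyson}
\big(I+G(\zeta)B_t\tr\big)u=R(\zeta)(\cA_t-\zeta)u,\qquad u\in\dom\cA_t.
\end{equation}
By Lemma~\ref{lem}, $\|G(\zeta)B_t\tr\|_{\cB(\cH_+)}=\cO(\|B_t\|)$ uniformly
on $K$, so this norm is at most $1/2$ for small $s$. Then \eqref{dyson} shows
that $\|u\|\le c\|(\cA_t-\zeta)u\|$. As $\cA_t$ is self-adjoint,
$\zeta\notin\spec(\cA_t)$. Solving \eqref{dyson} for $u$ gives \eqref{series}.
Part (2) is immediate from Lemma~\ref{lem}.

Inserting \eqref{B} in \eqref{series}, we obtain \eqref{Rexp} with the
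coefficients
\[
\dot R(\zeta)=-G(\zeta)\dot B\tr R(\zeta),\qquad
\ddot R(\zeta)=-G(\zeta)\ddot B\tr R(\zeta)-2G(\zeta)\dot B\tr\dot R(\zeta).
\]
The first is \eqref{R1}. Since $R_t(\zeta)=R_t(\bar\zeta)^*$, we have
$\ddot R(\zeta)=\ddot R(\bar\zeta)^*$, and writing out this adjoint gives
\eqref{R2}.
\end{proof}

\begin{remark}
In the arXiv version of \cite{LS} the adjoint factors are printed with $\zeta$
in place of $\bar\zeta$. The conjugation, which is present in \cite{LS1}, is
necessary. Indeed, $R_t(\zeta)-R(\zeta)$ maps into $\ker(A^*-\zeta)$, whereas
$(\tr R(\zeta))^*$ maps into $\ker(A^*-\bar\zeta)$ by \eqref{G}.
\end{remark}

We turn to the splitting of an eigenvalue.

\begin{hypothesis}\label{h3}
The number $\lambda$ is an isolated eigenvalue of $\cA$ of multiplicity
$m<\infty$, and $\gamma$ is a positively oriented circle centered at $\lambda$
whose closed disc contains no other point of $\spec(\cA)$.
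\end{hypothesis}

Apply Theorem~\ref{thmR} with $K=\gamma$. For small $s$, the spectral
projection of $\cA_t$ for the interior of $\gamma$ and the reduced resolvent
of $\cA$ at $\lambda$ are
\[
P_t=\frac{-1}{2\pi\bfi}\int_\gamma R_t(\zeta)\,d\zeta,\qquad
S=\frac1{2\pi\bfi}\int_\gamma R(\zeta)\,\frac{d\zeta}{\zeta-\lambda},
\]
and both integrals converge in $\cB(\cH,\cH_+)$. Note that $S$ is the mean
value of $R(\zeta)$ over $\gamma$. Since $\gamma$ is symmetric about the real
axis, $(\tr S)^*$ is the mean value of $G(\zeta)$. In particular,
$(\tr S)^*\in\cB(\fH^2,\cH_+)$ by Lemma~\ref{lem}.

Next we recall Kato's transformation function \cite[Section I.4.6]{K}. By
\eqref{series}, $D_t:=P_t-P=\cO(\|B_t\|)$. In $\cB(\cH)$, put
\[
C_t:=(I-D_t^2)^{-1/2},\qquad V_t:=P_tP+(I-P_t)(I-P),\qquad U_t:=C_tV_t.
\]
Multiplying out gives $I-D_t^2=PP_tP+(I-P)(I-P_t)(I-P)=V_t^*V_t$, and
interchanging $P$ and $P_t$ gives $I-D_t^2=V_tV_t^*$. Hence $C_t$ commutes
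with $P$ and $P_t$, the operator $U_t$ is unitary, and
\begin{equation}\label{U}
U_tP=P_tU_t=P_tPC_t,\qquad C_t=I+\cO(\|B_t\|^2).
\end{equation}
It follows that $W_t:=PU_t^{-1}\cA_tU_tP$ is self-adjoint. Its eigenvalues on
$\ran P$ are the $m$ eigenvalues of $\cA_t$ inside $\gamma$, counted with
multiplicity.

\begin{theorem}\label{thmW}
Under Hypothesis~\ref{h3} one has
$W_t=\lambda P+s\dot W+\frac12s^2\ddot W+o(s^2)$, where
\begin{align}
\dot W&=(\tr P)^*J\dot Q\tr P,\label{W1}\\
\ddot W&=(\tr P)^*J\ddot Q\tr P
-2\big(\tr(\tr S)^*\dot QJ\tr P\big)^*\dot QJ\tr P.\label{W2}
\end{align}
\end{theorem}

\begin{proof}
Taking $v=Pf$ in \eqref{key} gives $P(\cA_t-\lambda)u=(\tr P)^*B_t\tr u$ for
$u\in\dom\cA_t$. Since $\ran P_t$ is invariant under $\cA_t$, this and
\eqref{U} yield
\begin{equation}\label{exact}
W_t-\lambda P=C_tP(\cA_t-\lambda)P_tPC_t=C_t\,(\tr P)^*B_t\tr P_tP\,C_t.
\end{equation}
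Multiply \eqref{series} by $P$ on the right, use
$R(\zeta)P=(\lambda-\zeta)^{-1}P$, and integrate. In $\cB(\cH,\cH_+)$ we get
\begin{align*}
P_tP&=\frac1{2\pi\bfi}\int_\gamma\big(P-G(\zeta)B_t\tr P\big)
\frac{d\zeta}{\zeta-\lambda}+\cO(\|B_t\|^2)\\
&=P-(\tr S)^*B_t\tr P+\cO(\|B_t\|^2).
\end{align*}
Substituting this and $C_t=I+\cO(\|B_t\|^2)$ in \eqref{exact} gives
\begin{equation}\label{cubic}
W_t=\lambda P+(\tr P)^*\big(B_t-B_t\tr(\tr S)^*B_t\big)\tr P+\cO(\|B_t\|^3).
\end{equation}
By \eqref{B}, the expansion of $W_t$ holds with
\begin{equation}\label{WB}
\dot W=(\tr P)^*\dot B\tr P,\qquad
\ddot W=(\tr P)^*\big(\ddot B-2\dot B\tr(\tr S)^*\dot B\big)\tr P.
\end{equation}
These coefficients are self-adjoint because $W_t$ is. The first formula is
\eqref{W1}, and the adjoint of the second is \eqref{W2}.
\end{proof}

It remains to diagonalize $W_t$ up to an error $o(s^2)$.

\begin{theorem}\label{thmE}
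Assume Hypothesis~\ref{h3}. Let $\mu_1,\dots,\mu_{m'}$ be the distinct
eigenvalues of $\dot W$ on $\ran P$, with eigenprojections $P^{(i)}$. For each
$i$, let $\{u_{i,k}\}_k$ be an orthonormal basis of $\ran P^{(i)}$ consisting
of eigenvectors of $P^{(i)}\ddot WP^{(i)}$, with eigenvalues $\nu_{i,k}$. Then
the $m$ eigenvalues of $\cA_t$ inside $\gamma$ can be labeled so that
\begin{equation}\label{ev}
\lambda_{i,k}(t)=\lambda+\mu_is+\tfrac12\nu_{i,k}s^2+o(s^2).
\end{equation}
Moreover, with $u=u_{i,k}$,
\begin{equation}\label{munu}
\begin{split}
\mu_i&=\omega(\dot Q\tr u,\tr u),\\
\nu_{i,k}&=\omega(\ddot Q\tr u,\tr u)
-2\big\langle\tr(\tr S)^*\dot QJ\tr u,\dot QJ\tr u\big\rangle.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
We work in $\ran P$. The operator
\[
L:=\frac12\sum_{i\ne j}\frac{P^{(i)}\ddot WP^{(j)}}{\mu_j-\mu_i}
\]
satisfies $L^*=-L$ and
$\dot WL-L\dot W=-\frac12\sum_{i\ne j}P^{(i)}\ddot WP^{(j)}$. So $e^{sL}$ is
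unitary, and Theorem~\ref{thmW} gives
\[
e^{-sL}W_te^{sL}
=\lambda+s\dot W+\tfrac12s^2\sum_iP^{(i)}\ddot WP^{(i)}+o(s^2).
\]
Without the remainder, the right-hand side is diagonal in the basis
$\{u_{i,k}\}$, with entries $\lambda+\mu_is+\frac12\nu_{i,k}s^2$. Weyl's
inequality \cite[Corollary III.2.6]{Bh} says that the $j$th smallest
eigenvalues of two Hermitian matrices differ by at most the norm of their
difference. Labeling the eigenvalues of $W_t$ in the order of these entries
therefore gives \eqref{ev}.

Finally, $\mu_i=\langle\dot Wu,u\rangle$ and
$\nu_{i,k}=\langle\ddot Wu,u\rangle$. By \eqref{WB},
\begin{equation}\label{munuB}
\mu_i=\langle\dot B\tr u,\tr u\rangle,\qquad
\nu_{i,k}=\big\langle\big(\ddot B-2\dot B\tr(\tr S)^*\dot B\big)\tr u,
\tr u\big\rangle,
\end{equation}
which is \eqref{munu} in view of \eqref{B} and $\dot B^*=\dot B$.
\end{proof}

This completes the proof of the three main theorems of \cite{LS}. We close
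with some consequences of the method.

\begin{remark}\label{remB}
1) The proofs of \eqref{series} and \eqref{cubic} use only \eqref{key} and the
smallness of $\|B_t\|$. These formulas thus hold for every Lagrangian plane
close to $\ran Q$, and in particular for families with several parameters.

2) Those two proofs do not use the self-adjointness of $B_t$ either. Hence
\eqref{munuB} holds for \emph{any} family
$B_t=s\dot B+\frac12s^2\ddot B+o(s^2)$ in $\cB(\fH^2)$ that satisfies
\eqref{key}. One may choose $B_t$ to suit the boundary condition and avoid
differentiating $Q_t$.
\end{remark}

\begin{corollary}\label{corZ}
In the setting of Theorem~\ref{thmE}, suppose that $\ran Q_t=\ker Z_t$, where
$Z_t=Z+s\dot Z+\frac12s^2\ddot Z+o(s^2)$ in $\cB(\fH^2,\fH)$, $Z_tJZ_t^*=0$,
and $ZZ^*$ is boundedly invertible. Put $F:=(ZZ^*)^{-1}ZJ$ and
$\phi:=F\tr u_{i,k}$. Then
\[
\mu_i=\langle ZJ\dot Z^*\phi,\phi\rangle,\qquad
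\nu_{i,k}=\langle\phi,ZJ\ddot Z^*\phi\rangle
-2\big\langle\tr(\tr S)^*\dot Z^*\phi,\dot Z^*\phi\big\rangle.
\]
\end{corollary}

\begin{proof}
Since $Z^*(ZZ^*)^{-1}Z=I-Q$, we have $Z^*F=JQ$, and hence $F^*ZJ=Q$. For
$f\in\ker Z_t$ and $g\in\ran Q$ it follows that
\[
\omega(f,g)=-\langle f,Z^*Fg\rangle=\langle F^*(Z_t-Z)f,g\rangle.
\]
So \eqref{key} holds with $B_t=F^*(Z_t-Z)$, and Remark~\ref{remB} gives, for
$u=u_{i,k}$,
\[
\mu_i=\langle\dot Z\tr u,\phi\rangle,\qquad
\nu_{i,k}=\langle\ddot Z\tr u,\phi\rangle
-2\big\langle\tr(\tr S)^*F^*\dot Z\tr u,\dot Z^*\phi\big\rangle.
\]
Here $\tr u=-JZ^*\phi$. Differentiating $Z_tJZ_t^*=0$ gives
$\dot Z\tr u=ZJ\dot Z^*\phi$, so that $F^*\dot Z\tr u=Q\dot Z^*\phi$. It
remains to substitute these and to use $Q\tr S=\tr S$.
\end{proof}

In the arXiv version of \cite[Theorem 2.11]{LS}, the first term of
$\nu_{i,k}$ appears as its complex conjugate. The two formulas agree when this
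term is real. It need not be real, since replacing $Z_t$ by $e^{\bfi s}Z_t$
adds $2\bfi\mu_i$ to it.

\begin{example}[Robin-type extensions]\label{exR}
Let $\dom\cA_t=\{u\in\cH_+:\Gamma_1u=\Theta_t\Gamma_0u\}$, where
$\Theta_t=\Theta_t^*=\Theta+s\dot\Theta+\frac12s^2\ddot\Theta+o(s^2)$ in
$\cB(\fH)$. By \eqref{green}, identity \eqref{key} holds with
$B_t=\operatorname{diag}(\Theta_t-\Theta,0)$. For $u=u_{i,k}$, formula
\eqref{munuB} then reads
\[
\mu_i=\langle\dot\Theta\Gamma_0u,\Gamma_0u\rangle,\qquad
\nu_{i,k}=\big\langle\big(\ddot\Theta
-2\dot\Theta\Gamma_0(\Gamma_0S)^*\dot\Theta\big)\Gamma_0u,
\Gamma_0u\big\rangle,
\]
which is \cite[Corollary 2.12]{LS}.
\end{example}

\end{document}
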